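\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\title{Best responses find their way in random polymatrix games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polymatrix games with $n$ players, a fixed number of actions and Gaussian payoffs, together with the asymmetric Sherrington--Kirkpatrick network. For independent payoffs we prove that, with high probability, a best-response path leads from every non-equilibrium profile to every pure Nash equilibrium, so best-response dynamics converges if and only if such an equilibrium exists. For any correlation in $(-1,1)$ between the payoffs of opponents, almost all profiles can reach one another, and every equilibrium, in $n^{3/2+o(1)}$ steps.
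\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
In best-response dynamics (BRD), randomly selected players take turns switching to their most profitable action. The process rests only at a pure Nash equilibrium (PNE). It can miss an existing PNE by entering a trap, that is, a closed set of profiles in which it wanders forever. For many-player games with independent payoffs at all profiles, this is known to be unlikely.

Such a game has exponentially many free parameters. Models of large populations usually have far fewer, and a basic example is the polymatrix game, where each player collects a sum of payoffs from pairwise encounters. With two actions, BRD in a polymatrix game is the asynchronous dynamics of a network of threshold neurons. Here $O(n^2)$ random numbers determine the behaviour at exponentially many profiles, and at adjacent profiles almost all players have the same best response. It is therefore plausible that some group of players, somewhere in the profile space, locks itself in. To our knowledge it has been open whether this happens, even for two actions and independent couplings.

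We show that it does not. With independent Gaussian payoffs, with high probability, every PNE can be reached from every profile that is not itself a PNE. We also allow the two payoffs of an encounter to have correlation $\tau$. At $\tau=1$ the game has a potential, and no sequence of best responses ever returns to its starting point. We prove that for every $\tau\in(-1,1)$, however close to $1$, almost all profiles are mutually reachable.

\subsection{Related work}
When payoffs at different profiles are i.i.d.\ and continuous, the number of PNE of a large game is asymptotically Poisson; see \citet{RS}. Traps were introduced under the name sink equilibria by \citet{GMV}. For two actions, reachability in the i.i.d.\ model and in related random subgraphs of the directed cube was studied by \citet{ACSZ} and \citet{BGS}.

The closest results are those of \citet{JSST1,JSST2}. They call a game \emph{connected} if it has a PNE and every other profile can reach every PNE, and they prove that almost all generic many-player games with a PNE are connected. This passes to subclasses of positive density, but polymatrix games form a vanishing fraction of all ordinal games. From \citet{JSST1} we take the plan of first connecting the profiles of large in- and out-degree. Our way of connecting them is different, since we have no independence between profiles. Excluding small traps by a union bound and large ones by a separate argument, as we do, is a technique used by \citet{ACH} for better responses in two-player games.

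\citet{Hop} simulated the asynchronous dynamics of small networks with random asymmetric couplings, in a close relative of our spin model. He observed stable states, simple cycles, and wandering confined to a small region. Attractors of deterministic update rules were studied, numerically and by the methods of statistical physics, by \citet{GRY}, \citet{BP} and \citet{Hw}. \citet{GBB} interpret the asymmetric Sherrington--Kirkpatrick model as a game. The moment calculation in Section~\ref{se:exist} is of a kind familiar in this literature; see \citet{Hw} and \citet{MTBD}.

\section{Notation and main results}

Fix $k\ge2$ and $\tau\in(-1,1)$, and write $[n]=\{1,\dots,n\}$. Profiles are elements of $[k]^n$, and $d(x,y)$ is the Hamming distance. For $i\ne j$ let $G^{ij}$ be a $k\times k$ matrix. The pairs $(G^{ij}_{ab},G^{ji}_{ba})$, for $i<j$ and $a,b\in[k]$, are independent standard bivariate Gaussians with correlation $\tau$. The payoff of player $i$ for action $a$ against the profile $x$ is
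\[
Z_i(a,x)=\sum_{j\ne i}\big(G^{ij}v_{x_j}\big)_a .
\]
We treat two choices of the unit vectors $v_1,\dots,v_k$ at once.
\begin{itemize}
\item In the \emph{polymatrix model}, $v_b$ is the standard basis vector $e_b$.
\item In the \emph{spin model}, $k=2$ and $v_1=-v_2=(e_1-e_2)/\sqrt2$. If the actions are read as spins $\sigma_j=\pm1$, the best response of $i$ is the sign of $\sum_{j\neq i}J_{ij}\sigma_j$. Here $J_{ij}=v_1^\top G^{ij}v_1$ is standard Gaussian and $\EE J_{ij}J_{ji}=\tau$.
\end{itemize}
Almost surely all best responses are unique. Player $i$ is \emph{satisfied} at $x$ if $x_i$ is its best response. A PNE is a profile at which everybody is satisfied, and $\cE$ is the set of PNE.

\begin{definition}
The \emph{best-response graph} has an edge from $x$ to $y$ if $y$ arises from $x$ when one unsatisfied player switches to its best response. Paths and cycles are always directed ones in this graph. \emph{BRD} is the Markov chain in which, at each step, a uniformly chosen player adopts its best response. It \emph{converges} if it hits $\cE$.
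\end{definition}

\begin{definition}
A \emph{trap} is a strongly connected set of at least two profiles that no edge leaves.
\end{definition}

We write $x\rightsquigarrow y$ if there is a path from $x$ to $y$ of length at most $n^{3/2}\log^{26}n$. The abbreviation whp means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{th:main}
The following hold in both models.
\begin{enumerate}
\item If $\tau=0$, then $\liminf_n\PP(\cE\ne\varnothing)>0$.
\item Let $\tau\in(-1,1)$ and $\varepsilon>0$. Whp there is a set $\cG$ of at least $(1-2/n)k^n$ profiles with the following property. If $x$ lies in $\cG$ or has at least $\varepsilon n$ unsatisfied players, and $y$ lies in $\cG$ or has at least $\varepsilon n$ satisfied players, then $x\rightsquigarrow y$.
\item Let $\tau\le0$. Whp $x\rightsquigarrow y$ for all $x\notin\cE$ and $y\in\cE\cup\cG$. Hence whp there is no trap if $\cE\neq\varnothing$, and otherwise there is exactly one trap, which contains $\cG$. For $k=2$, whp $x\rightsquigarrow y$ whenever $x$ has an unsatisfied player and $y$ has a satisfied one.
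\end{enumerate}
\end{theorem}

In a game without traps, BRD converges almost surely. So for $\tau=0$, parts (1) and (3) give
\[
\PP\big(\text{BRD converges a.s.\ from every initial profile}\ \big|\ \cE\ne\varnothing\big)\longrightarrow1 .
\]
The theorem bounds the length of the shortest path, not the time BRD needs to find one. For $\tau>0$ it does not exclude traps made up entirely of profiles with fewer than $\varepsilon n$ unsatisfied players.

The main work is in part (2). Nearly indifferent players can be moved around short cycles, so their moves can be undone. By accumulating such moves we change the best response of a chosen player, let that player switch, and then undo the rest. We show that this works at most profiles of certain exponentially large sets, with a failure probability small enough for a union bound over all starting points.

Throughout, $n$ is large, and $c,C$ are positive constants, independent of $n$, whose values may vary. A bound $e^{-\omega(n)}$ is eventually smaller than $e^{-Cn}$ for every $C$.

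\section{Existence of equilibria: proof of Theorem \ref{th:main} (1)}\label{se:exist}

Take $k$ independent standard Gaussian pairs $(X_a,X'_a)$, with correlation $1-t$ in the polymatrix model and $1-2t$ in the spin model. Let $p(t)$ be the probability that $X$ and $X'$ attain their maxima at different indices. If $x$ and $y$ differ in $d$ of the opponents of $i$, then the best responses of $i$ to $x$ and $y$ differ with probability $p(d/(n-1))$. Put $t_1=1$ in the polymatrix model and $t_1=1/2$ in the spin model. By Proposition~\ref{pr:p} in the Appendix, $p$ is continuous, nondecreasing, concave on $[0,t_1]$, and at least $c\sqrt t$.

For $\tau=0$ the players are independent and the actions are symmetric. Thus $\EE|\cE|=1$ and, grouping pairs of profiles by distance,
\[
\EE|\cE|^2=\sum_{d=0}^n\binom nd\,p\Big(\frac{d-1}{n-1}\Big)^{d}\Big(1-p\Big(\frac d{n-1}\Big)\Big)^{n-d}\le\sum_{d=0}^nb_d,
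\]
where $b_d=\PP(\mathrm{Bin}(n,p(d/n))=d)$. In the spin model $b_d=b_{n-d}$, so it suffices to consider $d\le t_1n$. Fix a small $\delta>0$ with $p(\delta)>\delta$. For $1\le d\le\delta n$,
\[
b_d\le\exp\big(d\log(en/d)-c\sqrt{dn}\big)\le e^{-c\sqrt n/2}.
\]
On $[\delta,t_1]$ the concave function $p(t)-t$ starts positive and ends nonpositive. It therefore has a zero $t_*$ with $|p(t)-t|\ge c|t-t_*|$, and $t_*<1$ because $p(t_1)<1$. Stirling's formula and Pinsker's inequality give, for $\delta n\le d\le t_1n$,
\[
b_d\le C\,(1+\min\{d,n-d\})^{-1/2}\exp\big(-cn(d/n-t_*)^2\big).
\]
These terms have a bounded sum. Hence $\PP(\cE\ne\varnothing)\ge1/\EE|\cE|^2\ge c$. \qed

\section{Short cycles and large sets}\label{se:prelim}

This section contains three tools for part (2). Let $G$ be the $kn\times kn$ matrix with blocks $G^{ij}$ and zero diagonal blocks, and let $v(x)=(v_{x_1},\dots,v_{x_n})$. Then $Gv(x)$ lists all payoffs against $x$. Also $|v(x)|=\sqrt n$ and
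\[
2d(x,y)\le|v(x)-v(y)|^2\le4d(x,y).
\]
We may write
\[
G=H+G',
\]
where $H$ and $G'$ are independent Gaussian matrices, the entries of $H$ have variance $|\tau|$ with $H^{ji}=\operatorname{sgn}(\tau)(H^{ij})^\top$, and the entries of $G'$ outside the diagonal blocks are i.i.d.\ with variance $1-|\tau|$. The $i$-th block row of $G'$ is the \emph{private noise} of player $i$.

Each of $G$ and $H$ is a sum of two block-triangular matrices with independent Gaussian entries. By the standard bound on the norm of such matrices and a union bound, there is a constant $C_0$ such that whp
\begin{equation}\label{eq:norm}
\|G\|,\|H\|\le C_0\sqrt n\qquad\text{and}\qquad|(G^{ij}v_b)_a|\le\log n\ \text{ for all }i,j,a,b.
\end{equation}
We use the parameters
\[
B=\lceil\log^4n\rceil,\qquad N=B^{20},\qquad L=\lceil3\sqrt n\log n\rceil .
\]

Given a profile $z$, to \emph{advance} player $j$ means to replace $z_j$ by $z_j+1$ modulo $k$. The gain of $j$ from advancing is $\Delta_j(z)=Z_j(z_j+1,z)-Z_j(z_j,z)$. Advancing another player $l$ adds
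\[
K_{jl}=(e_{z_j+1}-e_{z_j})^\top G^{jl}(v_{z_l+1}-v_{z_l})
\]
to this gain. For fixed $z$, the pairs $(K_{jl},K_{lj})$, $j<l$, are independent centred Gaussian pairs with correlation $\tau$. Their variance is $4$ or $8$, according to the model. Put $K(j,S)=\sum_{l\in S}K_{jl}$ and $S_{<j}=\{l\in S:l<j\}$.

A \emph{circuit} for $z$ is a pair of disjoint sets of players $P,Q$, with $|P|=B^2$ and $|Q|=B^6$, such that for all $j\in P$ and $l\in Q$,
\begin{equation}\label{eq:circuit}
\begin{aligned}
&\text{(a) }K(j,P_{<j})\ge0, &&\text{(b) }K(l,P)+K(l,Q_{<l})\ge3B,\\
&\text{(c) }K(j,Q)+K(j,P_{<j})\le-3B,\qquad &&\text{(d) }K(l,Q_{<l})\le0 .
\end{aligned}
\end{equation}

\begin{proposition}\label{pr:circuit}
Whp, for every profile $z$ and all disjoint sets $X,Y$ of $N$ players each, there is a circuit for $z$ with $P\subset X$ and $Q\subset Y$.
\end{proposition}

\begin{proof}
First fix $z$ and disjoint sets $X_0,Y_0$ of size $h=B^9$. We show that they contain a circuit with probability $1-o(1)$.

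Scan $X_0$ in increasing order, adding $j$ to the current set $P$ if $K(j,P)\ge0$, until $|P|=B^2$. Each candidate is accepted with conditional probability at least $1/2$. So with probability $1-o(1)$ the scan finishes, and also $|K_{jl}|\le B$ for all $j,l\in X_0$.

Next scan $Y_0$ in increasing order, adding $l$ to the current set $Q$ if
\[
K(l,P)\ge4B,\qquad\sum_{j\in P}K_{jl}\le-B,\qquad-B\le K(l,Q)\le0,
\]
until $|Q|=B^6$. These conditions involve only unexposed pairs. The first two sums have standard deviation of order $B$ and correlation $\tau$, so the first two conditions hold together with probability at least $c$. The third is independent of them and has probability at least $cB^{-2}$. Hence this scan also finishes with probability $1-o(1)$, and (a), (b) and (d) hold.

Given $P$ and $Q$, the vectors $(K_{jl})_{j\in P}$, $l\in Q$, are i.i.d., with the law obtained by conditioning on the first two conditions. By exchangeability each coordinate has mean at most $-1/B$. Its second moment is at most $C$. So $K(j,Q)$ has mean at most $-B^5$ and variance at most $CB^6$. By Chebyshev's inequality, $K(j,Q)\le-B^5/2$ for all $j\in P$, except with probability $O(B^{-2})$. Since $K(j,P_{<j})\le B^3$, condition (c) follows.

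Now fix $z,X,Y$ and a prime $r\in[B^{11}/2,B^{11}]$. Identify a subset of $X$ with $[h]\times\mathbb F_r$, and a subset of $Y$ with $\{h+1,\dots,2h\}\times\mathbb F_r$. Each of the $r^2$ lines $\{(t,at+b):t\in[2h]\}$ gives a pair $X_0,Y_0$ as above. Two lines share at most one player, so these trials are independent. All of them fail with probability at most $2^{-B^{22}/4}$. There are at most $(kn)^{2N}=\exp(O(B^{20}\log n))$ choices of $X$, $Y$ and the actions on $X\cup Y$, and a union bound finishes the proof.
\end{proof}

\begin{proposition}\label{pr:subspace}
For every $\alpha>0$ there is $\gamma>0$ such that, for each subspace $V\subset\RR^{kn}$ of dimension at most $\sqrt n$, at most $e^{\alpha n/2}$ profiles $z$ satisfy $\operatorname{dist}(v(z),V)\le2\gamma\sqrt n$.
\end{proposition}

\begin{proof}
Cover the ball of radius $\sqrt n$ in $V$ by at most $(3/\gamma)^{\sqrt n}$ balls of radius $\gamma\sqrt n$. Each $v(z)$ in question is within $3\gamma\sqrt n$ of a centre. Two profiles with the same centre are at Hamming distance at most $18\gamma^2n$. For small $\gamma$, a Hamming ball of this radius has at most $e^{\alpha n/3}$ elements.
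\end{proof}

For $W\subset[n]$, consider the paths of length at most $n$ along which only players in $W$ move. Let $R_W^+(x)$ be the set of endpoints of such paths starting at $x$, and $R_W^-(x)$ the set of starting points of such paths ending at $x$. Both sets depend only on the payoffs of the players in $W$.

\begin{proposition}\label{pr:large}
For all $\varepsilon,\kappa\in(0,1)$ there is $\alpha\in(0,1/4)$ such that whp the following holds. Whenever $x$ has at least $\varepsilon n$ unsatisfied (resp.\ satisfied) players, there is $W$ with $|W|\le\kappa n$ for which $R_W^+(x)$ (resp.\ $R_W^-(x)$) has at least $e^{2\alpha n}$ elements.
\end{proposition}

\begin{proof}
Call a player \emph{undecided} at $x$ if two of its payoffs against $x$ are within $\theta\sqrt n$ of each other. Given $H$, the players are undecided independently, each with probability at most $C\theta$. The probability that some profile has at least $\varepsilon n/2$ undecided players is thus at most $(2k)^n(C\theta)^{\varepsilon n/2}$. Fix $\theta$ so that this is $o(1)$, and assume \eqref{eq:norm}.

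Let $W$ consist of $w=\lfloor\min\{\varepsilon/2,\kappa\}n\rfloor$ unsatisfied (resp.\ satisfied) players who are not undecided at $x$. If $d(x,z)\le\beta n$, then $|Gv(x)-Gv(z)|^2\le4C_0^2\beta n^2$. A member of $W$ with different best responses to $x$ and $z$ contributes at least $\theta^2n/4$ to the left side. Choose the constant $\beta>0$ so small that there are at most $w/4$ such players and that $s=\lfloor\beta n\rfloor\le w/4$.

Starting from $x$, change the actions of $s$ distinct members of $W$ in turn. At each stage at least $w/2$ unused members of $W$ are still unsatisfied (resp.\ satisfied). Moving an unsatisfied player to its best response follows an edge forwards. Changing the action of a satisfied player follows an edge backwards. We obtain at least $(w/2)^s/s!\ge2^s$ different sets of moved players, and hence as many profiles. Take $\alpha=\beta/4$.
\end{proof}

\section{The giant component: proof of Theorem \ref{th:main} (2)}\label{se:giant}

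Let $U(i,a,z)$ be the set of players $j\ne i$ whose advance at $z$ raises $Z_i(a,\cdot)-Z_i(b,\cdot)$ by at least $1$, for every $b\ne a$. Membership of $j$ depends only on $G^{ij}$ and $z_j$. Its probability is a constant in $(0,1/2]$, which we denote by $4\kappa$. We may assume $\varepsilon\le1/2$. Take $\alpha$ from Proposition~\ref{pr:large}, and then $\gamma$ from Proposition~\ref{pr:subspace}.

\begin{definition}
Let $z$ be a profile.
\begin{itemize}
\item Player $i$ is \emph{tame} at $z$ if $|Z_i(a,z)|\le\sqrt n\log n$ and $|U(i,a,z)|\ge3\kappa n$ for all $a$.
\item Suppose that $Z_j(z_j,z)\ge Z_j(b,z)+\sqrt n$ for all $b\notin\{z_j,z_j+1\}$. Then $j$ is \emph{eager} at $z$ if $\Delta_j(z)\in[B,2B]$, and \emph{reluctant} at $z$ if $\Delta_j(z)\in[-2B,-B]$.
\item The profile $z$ is \emph{blocked} if some set $U(i,a,z)$ has at least $2\kappa n$ members, but fewer than $N$ eager ones or fewer than $N$ reluctant ones.
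\end{itemize}
\end{definition}

\begin{lemma}\label{le:line}
Assume \eqref{eq:norm} and the conclusion of Proposition~\ref{pr:circuit}. Suppose that $i$ is tame at $z$ and that no profile within distance $L$ of $z$ is blocked. Then any two profiles that agree with $z$ outside $i$ are joined in both directions by paths of length at most $9LB^6$.
\end{lemma}

\begin{proof}
Write $y[b]$ for the profile $y$ with the action of $i$ set to $b$. Fix an action $a$. We construct $z=z^0,z^1,\dots,z^L$, where $z^{t+1}$ arises from $z^t$ by advancing one member of $U(i,a,z^t)$.

Given $z^t$, we have $|U(i,a,z^t)|\ge3\kappa n-t\ge2\kappa n$, and $z^t$ is not blocked. So $U(i,a,z^t)$ contains a circuit $(P,Q)$ for $z^t$ in which the members of $P$ are eager and those of $Q$ are reluctant. For any action $b$, start at $z^t[b]$ and perform four rounds of moves:
\begin{enumerate}
\item[(a)] advance the members of $P$ in increasing order;
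\item[(b)] advance the members of $Q$ in increasing order;
\item[(c)] restore the members of $P$ in decreasing order;
\item[(d)] restore the members of $Q$ in decreasing order.
\end{enumerate}

We check that each move is an edge. One change of action alters any payoff difference of another player by at most $4\log n$. Since $4(2B^6+1)\log n<\sqrt n$, the best response of each $j\in P\cup Q$ stays in $\{z^t_j,z^t_j+1\}$ throughout. At $z^t[b]$ the gain from advancing lies in $(0,3B)$ for members of $P$, and in $(-3B,0)$ for members of $Q$. When a player's turn comes, its gain has changed by the left side of the corresponding condition in \eqref{eq:circuit}. The gain is therefore positive in rounds (a) and (b) and negative in rounds (c) and (d), as required.

Obtain $z^{t+1}$ by advancing the smallest member of $P$. For every $b$, the profiles $z^t[b]$ and $z^{t+1}[b]$ then lie on a common cycle of length at most $4B^6$.

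Each step raises all the differences $Z_i(a,\cdot)-Z_i(b,\cdot)$, $b\neq a$, by at least $1$, and initially they are at least $-2\sqrt n\log n$. So $a$ is the best response of $i$ at $z^L$. For $b\ne a$, we can now follow the cycles from $z[b]$ to $z^L[b]$, take the edge to $z^L[a]$, and follow the cycles to $z[a]$.
\end{proof}

We next define the sets on which the hypotheses of Lemma~\ref{le:line} will be verified. For $W\subset[n]$ put
\[
O_W(z)=\Big\{i\notin W:\Big|\sum_{j\in W}H^{ij}v_{z_j}\Big|>\tfrac12\sqrt n\log n\Big\}.
\]
A \emph{label} consists of a profile $x$, a sign $\pm$, and sets $W,O,F\subset[n]$ with $|W|\le\kappa n$, $|O|\le n/8$ and $F\cap W=\varnothing$. There are $e^{O(n)}$ labels. The \emph{seed} of a label is $\{z\in R_W^\pm(x):O_W(z)=O\}$. Its \emph{cylinder} $\cC$ is the set of profiles that agree outside $F$ with some element of the seed.

A cylinder is determined by the private noise of the players in $W$ and the blocks $H^{ij}$ with $i\in W$ or $j\in W$. We call it \emph{large} if $|\cC|\ge e^{\alpha n}$. For $W=O=\varnothing$, the cylinder is simply the \emph{subcube} of profiles that agree with $x$ outside $F$. Player $i$ \emph{suits} $\cC$ if it is tame at all but at most a fraction $n^{-2}$ of the profiles in $\cC$.

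\begin{lemma}\label{le:tame}
Whp the following hold.
\begin{enumerate}
\item Every large cylinder with $|F|<n/2$ is suited by some player outside $W\cup F$.
\item Every subcube with $F\ne[n]$ is suited by some player outside $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a label and condition on the variables listed above, which determine $\cC$. Let $i\notin W\cup O$ and $z\in\cC$. Then $O_W(z)=O$, so $Z_i(a,z)$ is Gaussian with variance at most $n$ and mean at most $\frac12\sqrt n\log n$ in absolute value. Moreover $|U(i,a,z)\setminus W|$ is binomial with success probability $4\kappa$ and at least $7n/8-1$ trials. Thus $i$ fails to be tame at $z$ with probability at most $e^{-(\log n)^2/9}$. By Markov's inequality, $i$ fails to suit $\cC$ with probability at most $\eta^2$, where $\eta=e^{-(\log n)^2/20}$.

We use the following case of the inequality of \citet{Fin}. If events $A_i$ are functions of independent random variables, and each variable enters at most two events, then $\PP(\bigcap_iA_i)\le\prod_i\PP(A_i)^{1/2}$. Here the variables are the pairs $(G^{ij},G^{ji})$ with $i,j\notin W$, and the blocks $(G')^{ij}$ with $i\notin W$, $j\in W$. Hence any $f$ given players outside $W\cup O$ all fail to suit $\cC$ with probability at most $\eta^f$.

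In (1) there are at least $n/4$ players outside $W\cup O\cup F$, and $e^{O(n)}\eta^{n/4}=o(1)$. In (2) there are at most $(kn)^f$ subcubes with $n-|F|=f$, and $\sum_{f\ge1}(kn\eta)^f=o(1)$.
\end{proof}

\begin{lemma}\label{le:blocked}
Whp, in every large cylinder, at most a fraction $n^{-2}$ of the profiles lie within distance $L$ of a blocked profile.
\end{lemma}

\begin{proof}
Fix a label, a shift $s\in(\mathbb Z/k\mathbb Z)^n$, a player $i$, an action $a$, and one of the two types, eager or reluctant. Call $z$ \emph{bad} if $U(i,a,z)$ has at least $2\kappa n$ members, fewer than $N$ of which have this type at $z$. Let $\varphi$ be the fraction of bad profiles in $\cC+s$. Set $\varphi=0$ if $\cC$ is not large or if $\|H\|>C_0\sqrt n$. With $m=\lfloor\sqrt n/\log^3n\rfloor$, we claim that, uniformly in all these choices,
\begin{equation}\label{eq:moment}
\EE\varphi^m\le e^{-\omega(n)} .
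\end{equation}

This implies the lemma. Indeed, Markov's inequality gives $\PP(\varphi>e^{-n/m})\le e^{-\omega(n)}$, so whp $\varphi\le e^{-n/m}$ for all $e^{O(n)}$ choices. At most $(kn)^L$ shifts have $L$ or fewer nonzero entries. The fraction in the lemma is therefore at most
\[
2kn\,(kn)^Le^{-n/m}\le\exp\big(C\sqrt n\log^2n-\sqrt n\log^3n\big)\le n^{-2}.
\]

To prove \eqref{eq:moment}, condition on $H$ and on the private noise of the players in $W\cup\{i\}$. This determines $\cC$ and all the sets $U(i,a,z)$. We may assume that $\cC$ is large and $\|H\|\le C_0\sqrt n$. Draw $z^1,\dots,z^m$ independently and uniformly from $\cC+s$. We must bound the probability that all of them are bad.

Let $v^{(j)}(z)$ be $v(z)$ with its $j$-th block replaced by zero. Call an index $l$ \emph{fresh} if, for every $j$, the vector $v^{(j)}(z^l)$ is at distance at least $\gamma\sqrt n$ from the span of $v^{(j)}(z^1),\dots,v^{(j)}(z^{l-1})$. Since $|v(z)-v^{(j)}(z)|=1$, Proposition~\ref{pr:subspace} shows that, given the earlier samples, $l$ fails to be fresh with probability at most $ne^{-\alpha n/2}$. So at least $m/2$ indices are fresh, except with probability at most $2^m(ne^{-\alpha n/2})^{m/2}=e^{-\omega(n)}$.

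Fix such samples. We may assume that $|U(i,a,z^l)|\ge2\kappa n$ for all $l$, since otherwise some sample is not bad. Put $C_1=C_0\sqrt{2/\kappa}$. For $j\notin W\cup\{i\}$, let $I_j$ be the set of fresh indices $l$ such that $j\in U(i,a,z^l)$ and the $j$-th block of $Hv(z^l)$ has norm at most $C_1\sqrt n$. For each $l$, the last requirement excludes at most $\kappa n/2$ players. Hence
\[
\sum_j|I_j|\ge\frac m2\Big(2\kappa n-\kappa n-\frac{\kappa n}2\Big)=\frac{\kappa nm}4 .
\]
It follows that the set $J=\{j:|I_j|\ge\kappa m/8\}$ has at least $\kappa n/8$ elements.

For $j\in J$, let $A_j$ be the event that $j$ has the chosen type at none of the profiles $z^l$, $l\in I_j$. It depends only on the private noise of $j$, so these events are independent. Player $j$ does have the chosen type at $z$ if
\begin{itemize}
\item $Z_j(z_j,z)\in[0,\sqrt n]$,
\item $\Delta_j(z)$ lies in the appropriate interval of length $B$, and
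\item its other $k-2$ payoffs lie in $[-2\sqrt n,-\sqrt n]$.
\end{itemize}
These conditions describe a subset of $[-2\sqrt n,2\sqrt n]^k$ of volume $Bn^{(k-1)/2}$. Also $|I_j|B/\sqrt n\ge c\log n$. Proposition~\ref{pr:hit} in the Appendix, applied to the vectors $v^{(j)}(z^l)$, $l\in I_j$, gives $\PP(A_j)\le\delta_n$ for a deterministic sequence $\delta_n\to0$.

If all samples are bad, then at most $mN=o(n)$ of the events $A_j$ fail, so at least $\kappa n/9$ of them occur. This has probability at most $2^n\delta_n^{\kappa n/9}=e^{-\omega(n)}$, which proves \eqref{eq:moment}.
\end{proof}

Put $\ell=9nLB^6=O(n^{3/2}\log^{25}n)$. A \emph{hub} is a profile that is joined in both directions, by paths of length at most $\ell$, to at least $(1-2/n)k^n$ profiles.

\begin{theorem}\label{th:hub}
Whp every set $R_W^\pm(x)$ with $|W|\le\kappa n$ and at least $e^{2\alpha n}$ elements contains a hub.
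\end{theorem}

\begin{proof}
Fix a game satisfying \eqref{eq:norm} and the conclusions of Proposition~\ref{pr:circuit} and Lemmas~\ref{le:tame} and~\ref{le:blocked}. By \eqref{eq:norm} we have $|O_W(z)|\le4C_0^2n/\log^2n$ for all $z$, so $O_W$ takes $e^{o(n)}$ values. Therefore $R_W^\pm(x)$ contains a seed with at least $e^{\alpha n}$ elements.

Draw $z^0$ uniformly from this seed. We choose distinct players $i_1,\dots,i_n$, and obtain $z^{t+1}$ from $z^t$ by giving $i_{t+1}$ an independent uniform action. Write $F_t=\{i_1,\dots,i_t\}$.

For $t<n/2$, the players chosen so far will lie outside $W$ and will not depend on $z^0$. Then $z^t$ is uniform on the cylinder given by our seed and $F=F_t$. This cylinder is large, and we let $i_{t+1}\notin W\cup F_t$ be a player who suits it.

For $t\ge n/2$, the choices will depend on $z^0$ only. Given $z^0$, the profile $z^t$ is uniform on the subcube of profiles that agree with $z^0$ outside $F_t$. This subcube is large because $2^{n/2}\ge e^{\alpha n}$. We let $i_{t+1}\notin F_t$ be a player who suits it.

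In both cases, Lemma~\ref{le:line} applies to $z^t$ and $i_{t+1}$ with probability at least $1-2n^{-2}$. So, with probability at least $1-2/n$, the profiles $z^0$ and $z^n$ are joined in both directions by paths of length at most $\ell$. Given $z^0$, the profile $z^n$ is uniform on $[k]^n$. Hence some value of $z^0$ is a hub.
\end{proof}

We can now prove part (2). By Proposition~\ref{pr:large} and Theorem~\ref{th:hub}, whp every profile with at least $\varepsilon n$ unsatisfied players reaches a hub within $n$ steps. Likewise, every profile with at least $\varepsilon n$ satisfied players is reached from a hub within $n$ steps. As $\varepsilon\le1/2$, a hub exists. Let $\cG$ be the set of profiles joined to it in both directions by paths of length at most $\ell$.

Any two hubs are joined in both directions through a common profile, since $1-2/n>1/2$. For $x$ and $y$ as in the statement, we thus have a path from $x$ to a hub, on to a second hub, and on to $y$. Its length is at most $4\ell$, so $x\rightsquigarrow y$. \qed

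\section{Absence of small traps: proof of Theorem \ref{th:main} (3)}

Let $u(x)$ be the number of unsatisfied players at $x$. It remains to show that a path can leave the region where $u$ is small but positive.

\begin{lemma}\label{le:pair}
Let $\tau\le0$. There is $\varepsilon\in(0,1/10)$ such that whp, for every $1\le d\le\varepsilon n$, no two profiles $x,y$ at distance $d$ satisfy $u(x),u(y)\le2d$.
\end{lemma}

\begin{proof}
For such a pair there is a set $I$ of $n-5d$ players who have the same action in $x$ and $y$ and are satisfied at both. Fix $x,y,I$. The event in question says that the centred Gaussian variables
\[
Z_i(x_i,z)-Z_i(a,z),\qquad i\in I,\quad a\ne x_i,\quad z\in\{x,y\},
\]
are all positive. Covariances between variables of the same player do not depend on $\tau$. Between different players they equal $\tau$ in the polymatrix model and $2\tau$ in the spin model.

The inequality of \citet{Sle} states that, with the variances fixed, such an orthant probability is nondecreasing in the covariances. Our probability is therefore at most its value for $\tau=0$, which is at most $((1-p(d/n))/k)^{n-5d}$. Summing over $x,y,I$ gives at most
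\[
k^n\binom ndk^d\binom n{5d}\Big(\frac{1-p(d/n)}k\Big)^{n-5d}\le\exp\big(Cd\log(en/d)-c\sqrt{dn}\big).
\]
For small $\varepsilon$, the sum of these bounds over $1\le d\le\varepsilon n$ is $o(1)$.
\end{proof}

Assume the conclusion of the lemma and put $D=\lfloor\varepsilon n\rfloor$. We first note the following.
\begin{quote}
$(*)$ If $d(y,z)=d\in[1,D]$ and $u(y)\le2d$, then a path of length at most $D$ leads from $z$ to a profile with $u>2D$.
\end{quote}
Indeed, a profile at distance $d'\in[d,D]$ from $y$ has more than $2d'$ unsatisfied players. One of them has the same action as in $y$, and its move increases the distance from $y$. We repeat this until the distance is $D$.

Now let $1\le u(x)\le2D$. Starting at $x$, follow a path on which no player moves twice, for $\lceil u(x)/2\rceil$ steps or until no such move is available. If all the steps are completed, apply $(*)$ with $y=x$. Otherwise the path stops at some $x'$ after $d$ steps, where $1\le d<u(x)/2$. Every player who is unsatisfied at $x'$ has already moved, so $u(x')\le d$. If $u(x')=0$, discard the last step and apply $(*)$ with $y=x'$ and $z$ its predecessor. If $u(x')>0$, start again from $x'$.

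Each restart more than halves $u$. Hence every $x\notin\cE$ reaches a profile with $u>2D\ge\varepsilon n$ in at most $4D\le n$ steps. Appending the path of length at most $4\ell$ from Section~\ref{se:giant} gives $x\rightsquigarrow y$ for all $y\in\cE\cup\cG$.

A trap contains no PNE, and it contains everything that can be reached from it. So there is no trap if $\cE\ne\varnothing$. If $\cE=\varnothing$, a trap exists because the graph is finite and has no sink. Every trap contains $\cG$, so the trap is unique.

Finally let $k=2$. Replacing $G$ by $-G$ preserves the law of the game, reverses all edges, and exchanges satisfied and unsatisfied players. So whp every profile with a satisfied player is reached within $n$ steps from a profile with at least $\varepsilon n$ satisfied players. The last assertion follows, with paths of length at most $4\ell+2n$. \qed

\section{Appendix}

This appendix proves the two Gaussian estimates used above.

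\begin{proposition}\label{pr:p}
The function $p$ is continuous and nondecreasing on $[0,1]$, concave on $[0,t_1]$, and satisfies $p(t)\ge c\sqrt t$ and $p(t_1)=1-1/k$. In the spin model, $p(1-t)=1-p(t)$.
\end{proposition}

\begin{proof}
In the spin model $p(t)=\pi^{-1}\arccos(1-2t)=(2/\pi)\arcsin\sqrt t$, and all claims follow.

In the polymatrix model, expand the indicators of the events $\{\arg\max X=a\}$ in Hermite polynomials. This gives $1-p(t)=\sum_{l\ge0}w_l(1-t)^l$, with $w_l\ge0$, $\sum_l w_l=1$ and $w_0=1/k$. Only the lower bound remains.

Write $X=\sqrt{1-t}\,Y+\sqrt t\,V$ and $X'=\sqrt{1-t}\,Y+\sqrt t\,V'$, with $Y,V,V'$ independent standard Gaussian vectors. With probability at least $c\sqrt t$ we have $Y_1,Y_2\ge0$, $|Y_1-Y_2|\le\sqrt t$, and $Y_b\le0$ for $b>2$. Independently, with probability at least $c$, the coordinate $V_1$ exceeds all other coordinates of $V$ by more than $1$, and $V'_2$ does the same in $V'$. On these events $X$ is maximal at $1$ and $X'$ is maximal at $2$.
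\end{proof}

\begin{proposition}\label{pr:hit}
Fix $\gamma,C_1>0$, and let $\Gamma$ be a $k\times kn$ matrix of i.i.d.\ centred Gaussians with variance $1-|\tau|$. For $l\in[r]$, suppose that
\begin{itemize}
\item $w_l\in\RR^{kn}$ has norm at most $\sqrt n$ and distance at least $\gamma\sqrt n$ from the span of $w_1,\dots,w_{l-1}$;
\item $h_l\in\RR^k$ has norm at most $C_1\sqrt n$;
\item $S_l\subset[-2\sqrt n,2\sqrt n]^k$ has volume at least $Bn^{(k-1)/2}$.
\end{itemize}
If $rB/\sqrt n\to\infty$, then $\PP(h_l+\Gamma w_l\notin S_l\text{ for all }l)\to0$, uniformly in these data.
\end{proposition}

\begin{proof}
Reveal $\Gamma w_1,\Gamma w_2,\dots$ in turn. Given the past, $\Gamma w_l$ is Gaussian with some mean $M_l$ and covariance $s_l^2I$, where $(1-|\tau|)\gamma^2n\le s_l^2\le n$. Also $\EE|M_l|^2\le kn$.

Fix $T>0$ and call $l$ \emph{central} if $|M_l|\le T\sqrt n$. The expected number of other indices is at most $rk/T^2$. So at least $r/2$ indices are central, except with probability at most $2k/T^2$.

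Whether $l$ is central is determined by the past. If it is, the conditional density of $h_l+\Gamma w_l$ on $S_l$ is at least $c_Tn^{-k/2}$, with $c_T>0$ independent of $n$. Then $S_l$ is hit with conditional probability at least $c_TB/\sqrt n$. The probability in the statement is therefore at most
\[
\frac{2k}{T^2}+\Big(1-\frac{c_TB}{\sqrt n}\Big)^{r/2}.
\]
Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\end{document}
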